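# Fracture Functions Beyond Leading Order: All-Order Renormalization and the Complete Two-Loop Evolution Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract**

Without a cut on the transverse momentum of the observed hadron, the one-particle inclusive cross section in deeply inelastic scattering has collinear singularities in the target direction. Their absorption into fracture functions has been verified to O(α_s²), and the two-loop inhomogeneous evolution kernels are known only in part. Starting from the factorization theorems for the unintegrated cross section, we show that a single process-independent counterterm absorbs these singularities to all orders. We then calculate the two-loop MS-bar kernels in every unpolarized channel. The four kernels of the gluon fracture function and the separation needed for valence combinations are new. They complete the next-to-leading-order evolution equations.

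## 1 Introduction

Trentadue and Veneziano introduced fracture functions to describe hadrons in the target fragmentation region [1]. Graudenz showed that they absorb the additional collinear singularity of the O(α_s) one-particle inclusive cross section [2]. He left two problems open: whether this works in every order, and what the evolution kernel is at two loops.

Daleo, García Canal and Sassot verified the absorption at O(α_s²) and extracted two-loop kernels for the quark fracture functions [3,4]. As explained in [4], two gaps remain. The kernels of the gluon fracture function enter the cross section only at O(α_s³), and were not calculated. Moreover, photon exchange determines only the sum of two quark kernels which are needed separately for valence combinations. Neither the singlet nor the valence evolution is therefore complete at next-to-leading order. We know of no later calculation that fills these gaps. The recent O(α_s³) cross sections [5] concern hadrons away from the target direction.

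At *fixed* transverse momentum, factorization in the target region holds to all orders, with homogeneous evolution [6,7]. The same is true of the energy flow [8]. At leading-logarithmic accuracy, the inhomogeneous term was traced to the upper limit of the transverse-momentum integral in [9]. Here this idea is extended to all orders in the MS-bar scheme. It yields a formula for the kernels that makes no reference to the hard process, so that no O(α_s³) cross section is required.

The formula is evaluated with the triple-collinear splitting functions of [10,11]. These have been integrated before to obtain jet functions [12], an Altarelli–Parisi kernel [13], and the time-like kernels for track functions and dihadron fragmentation [14]. The kernels for double parton distributions [15] are analogous to those considered here, but differ from them.

Section 2 fixes the notation and states the theorems that are used. The all-order renormalization is derived in Section 3 and the two-loop kernels in Section 4. Section 5 contains checks. Integrals and explicit formulas are collected in the appendices.

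## 2 Cross Sections and Factorization Properties

We consider unpolarized scattering with massless partons in d = 4−2ε dimensions, integrated over the azimuth of the observed hadron h. As in [2], z is the scaled energy of h and v = (1−cos ϑ)/2 its angular variable in the photon–nucleon CM frame. The target direction is v = 1. With the nucleon momentum P along the plus direction, define

$$
\zeta=\frac{h^+}{P^+}=(1-x_B)zv,\qquad 
\tau=\frac{h_T^2}{\zeta^2}=\frac{Q^2}{x_B(1-x_B)}\,\frac{1-v}{v}. \tag{1}
$$

A hadron and its parent parton have the same value of τ.

The coupling a = α_s/2π obeys da/d ln μ² = −εa + β(a). Parton densities and fragmentation functions are combined into Φ_{jk} = f_j D_{h/k}. Bare quantities carry an index 0, and convolutions are written as products:

$$
f^0=Zf,\qquad \Phi^0=Z_\Phi\Phi,\qquad 
\frac{df}{d\ln\mu^2}=Pf,\qquad \frac{d\Phi}{d\ln\mu^2}=\Gamma\Phi . \tag{2}
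$$

Both Z−1 and Z_Φ−1 consist of poles only. If the superscript [1] denotes the residue of the simple pole, then P = a∂_aZ^{[1]} = aP^{(0)} + a²P^{(1)} + …. The bare inclusive partonic cross section is CZ^{-1}, with C finite. "Finite" always means free of poles in ε in each order of a.

A kernel X_{ki←j}(x,y) describes a parton j that gives a momentum fraction x to the struck parton i, and a fraction y to the fragmenting parton k. It acts as

$$
(X\Phi)_i(\xi,\zeta)=\frac1\xi\sum_{j,k}\int dx\int\frac{dy}{y}\,X_{ki\leftarrow j}(x,y)\,
f_j\Big(\frac\xi x\Big)D_{h/k}\Big(\frac{\zeta x}{\xi y}\Big). \tag{3}
$$

The momentum fraction of j in the nucleon is η = ξ/x.

Let A(z,v) be a smooth observable that vanishes for small z, and let A_1(ζ) be its value at v = 1. Its expectation value is

$$
\langle A\rangle=\int A\,d\hat\sigma\,\Phi^0+\int d\zeta\,A_1\,CZ^{-1}M^0 , \tag{4}
$$

where dσ̂ is the bare one-parton inclusive cross section and M⁰ the bare fracture function.

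Two published results are taken as input, in their dimensionally regularized partonic form and for arbitrary electroweak couplings.

**(I) Factorization away from the target direction [16].** The distribution dσ̂ Z_ΦΦ is finite for 0 ≤ v < 1. For 0 < v < 1 it is an ordinary function of v.

**(II) Factorization in the target region [7].** For τ → 0,

$$
\tau\frac{d\hat\sigma}{d\tau\,d\zeta}=CZ^{-1}F(\tau)+O(\tau^\kappa),\qquad\kappa>0 . \tag{5}
$$

Here F is the bare unintegrated fracture function of a parton. It is a cut matrix element of the operator that defines parton densities, and does not depend on the current. The estimate is meant order by order in a, after integration with smooth distributions, and uniformly on a small circle around ε = 0.

The theorem in [7] is stated for Q → ∞ at fixed transverse momentum. For massless partons this is the same limit, because τ and Q² are the only scales.

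Soft singularities are logarithmic, so (I) and (II) also apply to the momentum flow, that is, to A = ζ summed over all hadrons. For this case, factorization in the target region is derived in [8].

The transverse momentum of k is given by k_T² = τη²y². Dimensional analysis and boost invariance therefore fix the form of the kernel of F:

$$
F(\tau)=\sum_{n\ge1}a_0^n\,(\tau\eta^2y^2)^{-n\epsilon}F_n(x,y;\epsilon). \tag{6}
$$

A factor (4π)^ε/Γ(1−ε) is included in a_0.

## 3 Renormalized Fracture Functions to All Orders

In this section it is shown that (I) and (II) imply the following statement.

*There is a unique kernel W(x,y;a,ε), consisting of poles only, such that*

$$
M^0=Z\,(M+W\Phi) \tag{7}
$$

*makes (4) finite to all orders, for every A and every current. The renormalized fracture function obeys*

$$
\frac{dM}{d\ln\mu^2}=PM+K\Phi,\qquad K=a\,\partial_aW^{[1]}=aK^{(0)}+a^2K^{(1)}+\dots, \tag{8}
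$$

*and the kernel satisfies*

$$
\sum_k\int_0^{1-x}dy\,y\,K_{ki\leftarrow j}(x,y)=(1-x)P_{ij}(x). \tag{9}
$$

Equation (9) is the all-order MS-bar form of the momentum sum rule of [1].

**Removal of the coefficient function.** Suppose that CX is finite for all structure functions, where X_i(ξ) is a power series in a. Then X itself is finite.

To see this, take the highest pole of X in the lowest order that has poles. Its coefficient is annihilated by the lowest-order term of every coefficient function. For a current coupled to a single flavour, the structure functions F_2 and F_3 show that its components q+q̄ and q−q̄ vanish. The structure function F_L/a then shows that the convolution of its gluon component with u(1−u) vanishes. The Mellin transform 1/[(N+1)(N+2)] of this function has no zeros, so the gluon component vanishes as well.

**The unintegrated kernel.** Define T(τ) = Z^{-1}F(τ)Z_Φ. By Cauchy's formula, every Laurent coefficient of the remainder in (5) is O(τ^κ). By (I), the same then holds for the pole coefficients of CTΦ. According to (6), however, these are polynomials in ln τ, so they vanish. By the preceding argument, T is finite.

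**The counterterm.** Integrate up to an arbitrary τ_0, continuing from ε < 0:

$$
G(\tau_0)=\int_0^{\tau_0}\frac{d\tau}{\tau}\,T(\tau)
=-Z^{-1}\sum_{n\ge1}\frac{a_0^n(\tau_0\eta^2y^2)^{-n\epsilon}}{n\epsilon}F_n\;Z_\Phi . \tag{10}
$$

Define

$$
W=-(\text{pole part of }G),\qquad G^f=G+W . \tag{11}
$$

Since ∂G/∂ ln τ_0 = T is finite, W does not depend on τ_0. At fixed a, the kernel of G depends on τ_0, η and μ only through τ_0η²/μ². Hence W depends on none of the three. It is also independent of the hard process, because F is.

**The finite cross section.** Insert (7) into (4), split the integral at τ_0, and add and subtract the leading term of (5):

$$
\langle A\rangle=\int d\zeta\,A_1\,C\,(M+G^f\Phi)
+\int_{\tau>\tau_0}\!A\,d\hat\sigma\,Z_\Phi\Phi
+\int_{\tau<\tau_0}\!\Big[A\,d\hat\sigma\,Z_\Phi-A_1\,CT\,\frac{d\tau}{\tau}d\zeta\Big]\Phi . \tag{12}
$$

The first term is finite by construction, and the second by (I). The integrand of the third has no poles at fixed τ. By (5) and A−A_1 = O(τ), it is integrable at τ = 0, uniformly on a small circle in ε. Integration therefore commutes with the Laurent expansion, and the third term is finite too.

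The difference of two admissible counterterms consists of poles only, and C times this difference is finite. It must therefore vanish, which proves uniqueness.

**The evolution equation.** Let 𝒟X = dX/d ln μ² − PX + XΓ. Since M⁰ does not depend on μ, (7) gives (8) with K = −𝒟W. Since F does not depend on μ either, 𝒟G = 0. Thus K = −𝒟G^f is finite.

On the other hand, 𝒟W contains no positive powers of ε. So K equals the ε⁰ term of −𝒟W, which is a∂_aW^{[1]}.

**The sum rule.** Take A = ζ and sum over hadrons, using Σ_h∫dρ ρD_{h/k}(ρ) = 1. The final state of the subprocess carries the total plus-momentum fraction η−x_B. The first term of (4) thus becomes CZ^{-1}(ξ−x_B)Zf, where ξ denotes multiplication by the momentum fraction. The counterterm contributes Cwξf, with w(x) = Σ_k∫dy yW.

It follows that C(Z^{-1}ξZ − ξ + wξ)f is finite. The bracket consists of poles only, so it vanishes. Its simple pole gives w^{[1]}(x) = (1−x)Z^{[1]}(x), and applying a∂_a yields (9).

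## 4 The Evolution Kernels to O(α_s²)

We set η = τ_0 = μ = 1 and write x̄ = 1−x, and similarly for other fractions. Let p_{ij}(x;ε) be the unsubtracted d-dimensional splitting functions listed in Appendix B. The first-order term of (10) is

$$
G_1=-\frac1\epsilon\,y^{-2\epsilon}\,p_{ij}(x;\epsilon)\,\delta_{km}\,\delta(1-x-y), \tag{13}
$$

where m is the parton emitted in j → i+m. This reproduces the counterterm of [2]. In the next order, K^{(1)} is −2 times the residue of the simple pole of G_2.

### 4.1 Double real emission

Let r = 1−x−y > 0. The only graphs that contribute are those for j → i+k+l, where the unobserved parton l has momentum fraction r. Their sum is a crossed triple-collinear splitting function [11,12].

Write the transverse momenta of k and l as yθ_k and rθ_l, and put θ_j = 0. Then τ = θ_k². The crossed variables are

$$
z_j=\frac1x,\quad z_k=-\frac yx,\quad z_l=-\frac rx,\qquad 
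s_{ab}=x^2z_az_b(\theta_a-\theta_b)^2,\qquad s=s_{jk}+s_{jl}+s_{kl}. \tag{14}
$$

Let ⟨P̂⟩ be the spin-averaged function of [11] for i → j k̄ l̄. Crossing supplies a factor χ, which is the ratio of the numbers of spin and colour states of i and j. It carries a minus sign if exactly one of the two is a fermion.

Appendix A shows that the emission probability is

$$
a_0^2\,dx\,dy\,\Big(\frac{x}{yr}\Big)^{\epsilon}\,\frac{d|s|}{|s|^{1+2\epsilon}}\;
\frac{du}{(u\bar u)^{\epsilon}}\;\chi\langle\hat P\rangle , \tag{15}
$$

with an average over one azimuth understood. Here u ∈ [0,1] may be any of the three variables u_{ab} = s_{ab}/[(z_a+z_b)s]. If k and l are identical, the symmetry factor cancels against the two choices of the observed parton.

For u_{ab} → 0 the splitting proceeds in two steps, and χ⟨P̂⟩ → O_{ab}(ε)I_{ab}(ε)/u_{ab}. The factor I belongs to the collinear pair, and O to the splitting that produces i:

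$$
\begin{aligned}
O_{jk}&=p_{in}(x/\bar y)/\bar y, & I_{jk}&=p_{nj}(\bar y), && j\to n+k,\ \ n\to i+l,\\
O_{jl}&=p_{in}(x/\bar r)/\bar r, & I_{jl}&=p_{nj}(\bar r), && j\to n+l,\ \ n\to i+k,\\
O_{kl}&=p_{ij}(x)/\bar x, & I_{kl}&=p_{km}(y/\bar x), && j\to i+m,\ \ m\to k+l .
\end{aligned} \tag{16}
$$

A term is absent if flavour conservation forbids its chain.

The integral over |s| with θ_k² < 1 gives −λ^{2ε}/(2ε), where

$$
\lambda=\frac{\theta_k^2}{|s|}=\frac{\bar y\,u_{jk}}{xy},\qquad 
\lambda\big|_{u_{jl}=0}=\frac1{y\bar r},\qquad \lambda\big|_{u_{kl}=0}=\frac1{\bar x}. \tag{17}
$$

Now cut out the three regions u_{ab} < u_0, with u_0 small. In the region jk the integral is ∫du u^{−1+ε} = 1/ε + ln u_0 + O(ε). In the other two it is ∫du u^{−1−ε} = −1/ε + ln u_0 + O(ε). The rest can be evaluated at ε = 0. Together with the terms in ln u_0, it defines the finite part

$$
\chi\,\mathcal N=\lim_{u_0\to0}\Big[\int_{\text{all }u_{ab}>u_0}\!du\,\frac{d\phi}{2\pi}\,\chi\langle\hat P\rangle+\ln u_0\sum_{ab}O_{ab}I_{ab}\Big]_{\epsilon=0}. \tag{18}
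$$

The real contribution is therefore

$$
G_2^{\rm real}=-\frac1{2\epsilon^2}\Big(\frac x{yr}\Big)^{\epsilon}
\Big[\Big(\frac{\bar y}{xy}\Big)^{2\epsilon}O_{jk}I_{jk}-(y\bar r)^{-2\epsilon}O_{jl}I_{jl}-\bar x^{-2\epsilon}O_{kl}I_{kl}\Big]
-\frac{\chi\mathcal N}{2\epsilon}+O(\epsilon^0), \tag{19}
$$

where O and I retain their dependence on ε.

### 4.2 Counterterms

The one-loop terms of Z^{-1} and Z_Φ act on (13) and give

$$
G_2^{\rm ct}=\frac1{\epsilon^2}\Big[y^{-2\epsilon}O_{jk}(0)I_{jk}(\epsilon)
-y^{-2\epsilon}O_{jl}(\epsilon)I_{jl}(0)-\bar x^{-2\epsilon}O_{kl}(\epsilon)I_{kl}(0)\Big]. \tag{20}
$$

The three terms renormalize the operator, the parton density and the fragmentation function, respectively. The last contains x̄^{−2ε} because the parton emitted in G_1 has the fraction x̄ before it splits. Coupling renormalization contributes only at r = 0.

Taking −2 times the residue of the sum of (19) and (20) gives K^{(1)}_{ki←j} = B_{kl} for r > 0, with

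$$
\boxed{\begin{aligned}
B_{kl}={}&\chi\,\mathcal N+O_{jk}I_{jk}\ln\frac{y\bar y^2}{xr}
+O_{jl}I_{jl}\ln\frac{r\bar r^2}{xy}+O_{kl}I_{kl}\ln\frac{yr}{x\bar x^2}\\
&+\sum_{ab}\big(O'_{ab}I_{ab}-O_{ab}I'_{ab}\big).
\end{aligned}} \tag{21}
$$

A prime denotes ∂/∂ε, and everything is evaluated at ε = 0. The functions 𝒩 are elementary and are given for all channels in Appendix B.

The result is symmetric under (k,y) ↔ (l,r), although the cut on τ treats the two partons differently.

### 4.3 The end point

It remains to find the terms at r = 0. Virtual graphs contribute there only for k = m. Real emission is non-integrable at r = 0 only if l is a gluon, which again requires k = m. Since this singularity is logarithmic, no derivatives of δ(r) occur.

For each pair i, j there is thus a single unknown function of x, the coefficient of δ_{km}δ(r). It is fixed by (9). For smooth test functions with φ_k(y) = O(y) at y → 0, the complete kernel is

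$$
\boxed{\begin{aligned}
\sum_k\int dy\,K^{(1)}_{ki\leftarrow j}(x,y)\,\varphi_k(y)={}&P^{(1)}_{ij}(x)\,\varphi_m(\bar x)\\
&+\frac12\sum_{k,l}\int_0^{\bar x}dy\,B_{kl}\,\big[\varphi_k(y)+\varphi_l(r)-\varphi_m(\bar x)\big].
\end{aligned}} \tag{22}
$$

The sum runs over ordered pairs, and P^{(1)} is the two-loop space-like Altarelli–Parisi kernel [17]. If there is no splitting j → i+m, both terms containing φ_m are omitted.

To prove (22), note first that the integral converges, because the bracket vanishes linearly when either gluon becomes soft. By the symmetry of B, the right-hand side agrees with (21) for r > 0. Finally, for φ_k(y) = y the bracket vanishes identically, so (9) is satisfied.

In the evolution equation one has φ_k(y) = D_{h/k}(ζx/ξy)/y. For ζ > 0 only x < 1 contributes. In the variables of [3,4], the kernel is P^{(1)}_{ki←j}(u,v) = uK^{(1)}_{ki←j}(u,uv).

## 5 Checks

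**Altarelli–Parisi kernels.** Some colour structures cannot have a term in δ(r). For these, (9) is an independent test of (21), since it requires P^{(1)}_{ij} = ½Σ∫dy B_{kl}.

One example is the C_FT_R part of the new kernel K^{(1)}_{qg←g}. Equation (21) gives C_FT_R[H(y,r)+H(r,y)], with

$$
H(y,r)=\Big(\frac{x}{\bar y^2}-\frac{2(1+x)}{\bar y}\Big)\ln\frac{y\bar y^2}{xr}+2\ln\frac{\bar y^2}{x}
-\frac{3x}{\bar y^2}+\frac{1+5x}{\bar y}-1-4x-4y+\frac{4y\bar y}{x}. \tag{23}
$$

Its integral is

$$
2\int_0^{\bar x}dy\,H=\frac4{3x}-16+8x+\frac{20}3x^2-(6+10x)\ln x-2(1+x)\ln^2x . \tag{24}
$$

This is the known coefficient of C_FT_Rn_f in P^{(1)}_{gg} [17]. The pure-singlet kernel and the non-singlet q → q̄ kernel are reproduced in the same way. The integrals are given in Appendix C.

**The O(α_s²) cross section.** For the known kernel K^{(1)}_{gq←g}, the non-logarithmic terms of (21) are

$$
\begin{aligned}
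&C_FT_R\Big[\frac{3x}{\bar r^2}-\frac{2+5x}{\bar r}+\frac{4r}{\bar x}+\frac{xr}{\bar x^2}\Big]\\
&+C_AT_R\Big[-\frac{8x^2}{\bar y^4}+\frac{8x(1+x)}{\bar y^3}-\frac{2(1+4x-3x^2)}{\bar y^2}+\frac{2(1-3x)}{\bar y}-\frac{4x\bar x}{y}+4x-1\Big].
\end{aligned} \tag{25}
$$

We have compared these terms, and the 1/y parts of the coefficients of all logarithms, with Eq. (40) of [3]. They agree with one exception. In the variables of that paper, we find −u(1−4u) for the v-independent C_AT_R term, whereas we read −u(3−8u)/2 in its arXiv text. Our value is the one that appears in the kernel P^{(1)}_{q̄q←g} of the same paper, which is related to this one by y ↔ r. The remaining terms of [3,4] have not been compared.

**Soft limit.** In all four channels with a gluon l, the limit r → 0 of (21) is

$$
B_{mg}\to\frac{2\,(C_j+C_m-C_i)}{r}\Big[2p_{ij}(x)\ln\frac r{\bar x}+p'_{ij}(x)\Big], \tag{26}
$$

where C_q = C_F and C_g = C_A. The gluon channels thus have the same colour-dipole form as the quark channels.

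## 6 Summary and Conclusions

The absorption of target-collinear singularities into fracture functions has been extended from O(α_s) [2] and O(α_s²) [3,4] to all orders. The proof takes the factorization theorems (I) and (II) as input. It shows that the integration over the transverse momentum requires exactly one further counterterm, and that this counterterm is the same for all currents.

The two-loop inhomogeneous kernels are given by (21), (22) and Appendix B. The kernels K_{gg←g}, K_{qg←g}, K_{qg←q} and K_{gg←q} are new, as is the separation of K_{qq←q} from K_{qq̄←q}. All unpolarized fracture functions can now be evolved at next-to-leading order.

As in [2], soft hadrons are excluded, except in the momentum flow. The finite O(α_s²) terms of (12) have not been evaluated. No claim is made for hadron–hadron collisions, where (II) is not expected to hold [7].

## Appendix A: Phase-Space Integrals

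Let [dk] = Γ(1−ε)d^{2−2ε}k_T/π^{1−ε}. The triple-collinear factorization formula [11], multiplied by the flux ratio x and by the phase space of k and l, gives

$$
a_0^2\,dx\,dy\,[dk_k][dk_l]\,\frac{x}{yr}\,\frac{\chi\langle\hat P\rangle}{s^2}. \tag{27}
$$

Let (a,b,c) be any permutation of (j,k,l), and put

$$
z_{ab}=z_a+z_b,\qquad \theta_{ab}=\theta_a-\theta_b,\qquad \Theta=\theta_c-\frac{z_a\theta_a+z_b\theta_b}{z_{ab}} .
$$

Then

$$
s=\frac{s_{ab}}{z_{ab}}+x^2z_cz_{ab}\,\Theta^2 . \tag{28}
$$

With the signs in (14), both terms are non-positive for every pair. They are equal to us and ūs, where u = u_{ab} ∈ [0,1].

In terms of transverse momenta,

$$
|s|=\frac{\bar r}{y}\,k_k^2+\frac{\bar y}{r}\,k_l^2+2\,k_k\cdot k_l ,
$$

a quadratic form with determinant x/(yr). Diagonalizing it by (28) gives

$$
[dk_k][dk_l]=\Big(\frac{yr}x\Big)^{1-\epsilon}|s|^{1-2\epsilon}\,d|s|\,(u\bar u)^{-\epsilon}du ,
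$$

times the normalized average over the angle φ between θ_{ab} and Θ. This proves (15).

At ε = 0, the functions ⟨P̂⟩ are linear combinations of five structures. Their finite parts in the sense of (18) are

$$
\begin{aligned}
&1\to1,\qquad \frac{s}{s_{ab}}\to0,\qquad 
\frac{s_{bc}}{s_{ab}}\to e_{bc}=\frac{z_az_c-z_b}{(1-z_c)^2},\\
&\frac{t_{ab,c}^2}{s_{ab}^2}\to h_c=\frac{(z_a-z_b)^2(1+z_c)^2-8z_az_bz_c}{(1-z_c)^4},\\
&\frac{s^2}{s_{ab}s_{ac}}\to\frac{2\ell_a}{z_a},\qquad \ell_a=\ln\frac{z_a}{(1-z_b)(1-z_c)},
\end{aligned} \tag{29}
$$

where t_{ab,c} = [2(z_as_{bc}−z_bs_{ac})+(z_a−z_b)s_{ab}]/z_{ab}.

The first two entries are immediate. For the next two, use

$$
s_{bc}=x^2z_bz_c\Big(\Theta+\frac{z_a}{z_{ab}}\theta_{ab}\Big)^2,\qquad
t_{ab,c}=\frac{4x^2z_az_bz_c}{z_{ab}}\,\Theta\cdot\theta_{ab}+\frac{(z_a-z_b)(1+z_c)}{z_{ab}^2}\,s_{ab}.
$$

The azimuthal averages of s_{bc}/s_{ab} and t²_{ab,c}/s²_{ab} are then

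$$
\frac{z_b\,\bar u/u+z_az_c}{z_{ab}^2}\qquad\text{and}\qquad
\frac{8z_az_bz_c\,\bar u/u+(z_a-z_b)^2(1+z_c)^2}{z_{ab}^4},
$$

and the finite part of ū/u is −1.

For the last entry, note that du dφ/2π is the uniform measure on a sphere. Each u_{ab} equals sin²(α/2), where α is the angular distance from the point at which it vanishes. At u_{ab} = 0 one has u_{ac} = z_a/(z_{ab}z_{ac}) ≡ u_*. The angular-ordering integral [18] gives

$$
\int_{u_{ab},\,u_{ac}>u_0}du\,\frac{d\phi}{2\pi}\,\frac1{u_{ab}u_{ac}}=\frac2{u_*}\ln\frac{u_*}{u_0}+o(1),
$$

which completes the proof of (29). The three logarithms are real:

$$
\ell_j=\ln\frac{x}{\bar y\bar r},\qquad \ell_k=\ln\frac{xy}{\bar x\bar y},\qquad \ell_l=\ln\frac{xr}{\bar x\bar r}. \tag{30}
$$

## Appendix B: Explicit Formulas for the Kernels

The one-loop functions, with T_R = 1/2, are

$$
\begin{aligned}
p_{qq}(w)&=C_F\Big[\frac{1+w^2}{\bar w}-\epsilon\bar w\Big], &
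p_{gq}(w)&=C_F\Big[\frac{1+\bar w^2}{w}-\epsilon w\Big],\\
p_{qg}(w)&=T_R\Big[1-\frac{2w\bar w}{1-\epsilon}\Big], &
p_{gg}(w)&=2C_A\Big[\frac w{\bar w}+\frac{\bar w}w+w\bar w\Big].
\end{aligned} \tag{31}
$$

Applying (29) to Eqs. (29)–(34) and (40)–(42) of [11] gives the following functions of (z_1,z_2,z_3):

$$
\mathcal N_{\bar q'q'q}=-\tfrac12C_FT_R\,(1+h_3), \tag{32}
$$

$$
\mathcal N_{\bar qqq}=-\tfrac12C_FT_R\,(2+h_2+h_3)+C_F(2C_F-C_A)\Big[e_{23}+e_{32}-\frac{1+z_1^2}{\bar z_2\bar z_3}\,\ell_1\Big], \tag{33}
$$

$$
\begin{aligned}
\mathcal N_{ggq}={}&C_F(2C_F-C_A)\frac{1+z_3^2}{z_1z_2}\,\ell_3-C_F^2\,(e_{31}+e_{32})+\tfrac12C_FC_A(1+h_3)\\
&+C_FC_A\Big[\frac{\ell_1}{z_1}\Big(\frac{1+z_3^2}{z_2}+\frac{1+\bar z_2^2}{\bar z_3}\Big)+(1\leftrightarrow2)\Big],
\end{aligned} \tag{34}
$$

$$
\begin{aligned}
\mathcal N_{gq\bar q}={}&2T_R(2C_F-C_A)\frac{1-z_1\bar z_1-2z_2z_3}{z_1}\,\ell_1-C_FT_R\,(2+e_{23}+e_{32})-\tfrac12C_AT_R(1+h_1)\\
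&+C_AT_R\Big[\frac{\bar z_1^3-z_1^3-2z_3(\bar z_3-2z_1z_2)}{z_1\bar z_1}\,\ell_3+(2\leftrightarrow3)\Big],
\end{aligned} \tag{35}
$$

$$
\begin{aligned}
\mathcal N_{ggg}=C_A^2\Big\{\frac{3+h_3}4+\frac{2\ell_1}{z_1}\Big[&\frac{z_1z_2\bar z_2(1-2z_3)}{z_3\bar z_3}+z_2z_3-2+\frac{z_1(1+2z_1)}2\\
&+\frac{1+2z_1(1+z_1)}{2\bar z_2\bar z_3}+\frac{1-2z_1\bar z_1}{2z_2z_3}\Big]\Big\}+5\text{ permutations}.
\end{aligned} \tag{36}
$$

The table specifies (21) for each channel. Its last three columns list the indices of the functions p in O and in I, whose arguments are given in (16). The symbol q′ denotes a quark or antiquark of a different flavour.

| i | j | k, l | χ at ε = 0 | 𝒩 | (z₁, z₂, z₃) | jk | jl | kl |
|---|---|---|---|---|---|---|---|---|
| g | g | g, g | 1 | (36) | (z_j, z_k, z_l) | gg, gg | gg, gg | gg, gg |
| g | g | q, q̄ | 1 | (35) | (z_j, z_k, z_l) | gq, qg | gq, qg | gg, qg |
| g | q | q, g | −C_F/T_R | (35) | (z_l, z_j, z_k) | gg, gq | gq, qq | gq, qq |
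| q | g | g, q̄ | −T_R/C_F | (34) | (z_j, z_k, z_l) | qg, gg | qq, qg | qg, gq |
| q | q | g, g | 1 | (34) | (z_k, z_l, z_j) | qq, qq | qq, qq | qq, gg |
| q | q | q, q̄ | 1 | (33) | (z_k, z_j, z_l) | qg, gq | – | qq, qg |
| q | q̄ | q̄, q̄ | 1 | (33) | (z_j, z_k, z_l) | qg, gq | qg, gq | – |
| q | q | q′, q̄′ | 1 | (32) | (z_k, z_l, z_j) | – | – | qq, qg |
| q | q′ | q′, q̄ | 1 | (32) | (z_k, z_j, z_l) | qg, gq | – | – |

All other channels follow from charge conjugation and from (k,y) ↔ (l,r).

## Appendix C: Integrals for the Sum Rules

All integrals run over 0 < y < x̄. Put L = ln[yȳ²/(xr)]. The substitution ȳ → x/ȳ maps ln(y/r) to −ln(y/r) − ln x. Together with ∫dy ln(y/r) = 0, it gives

$$
\int\frac{dy}{\bar y}\,L=\frac12\ln^2x,\qquad \int dy\,\frac{x}{\bar y^2}\,L=2\bar x+2x\ln x .
$$

The logarithmic terms of (23) thus integrate to −2x̄ − 2 ln x − (1+x)ln²x. The rational terms give 2/(3x) − 6 + 2x + 10x²/3 − (1+5x)ln x. Twice the sum is (24).

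For the last row of the table, in units of C_FT_R,

$$
\begin{aligned}
\int dy\,\mathcal N&=-5\bar x-2(1+x)\ln x,\\
\int dy\,(O'I-OI')&=-\frac2{3x}+3+x-\frac{10}3x^2+4x\ln x,\\
\int dy\,OIL&=\frac{26}{9x}-\frac{26}9x^2+\Big(3+3x+\frac83x^2\Big)\ln x-(1+x)\ln^2x .
\end{aligned}
$$

The sum is the pure-singlet kernel of [17],

$$
\frac{20}{9x}-2+6x-\frac{56}9x^2+\Big(1+5x+\frac83x^2\Big)\ln x-(1+x)\ln^2x .
$$

For the seventh row, ∫dy e_{23} = ∫dy e_{32} = 2x̄ + (1+x)ln x. Using ȳ + r̄ = 1+x, one also finds

$$
-\int\frac{dy}{\bar y\bar r}\,\ell_j=\frac{2S_2(x)}{1+x},\qquad 
S_2(x)=\int_{x/(1+x)}^{1/(1+x)}\frac{dw}w\ln\frac{1-w}w .
$$

One half of the integral of the interference term in (33) is therefore

$$
C_F\Big(C_F-\frac{C_A}2\Big)\Big[2\,\frac{1+x^2}{1+x}\,S_2(x)+2(1+x)\ln x+4\bar x\Big],
$$

which is the non-singlet q → q̄ kernel of [17].

## References

[1] L. Trentadue and G. Veneziano, Phys. Lett. B323 (1994) 201.

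[2] D. Graudenz, Nucl. Phys. B432 (1994) 351, hep-ph/9406274.

[3] A. Daleo, C.A. García Canal and R. Sassot, hep-ph/0303199.

[4] A. Daleo and R. Sassot, hep-ph/0309073.

[5] L. Dong et al., arXiv:2602.22972 and arXiv:2603.29673.

[6] M. Grazzini, L. Trentadue and G. Veneziano, hep-ph/9709452.

[7] J.C. Collins, Phys. Rev. D57 (1998) 3051, hep-ph/9709499.

[8] H. Cao, X. Liu and H.X. Zhu, arXiv:2303.01530. For the relation to fracture functions, see K.B. Chen, J.P. Ma and X.B. Tong, arXiv:2406.08559.

[9] G. Camici, M. Grazzini and L. Trentadue, hep-ph/9802438.

[10] J.M. Campbell and E.W.N. Glover, Nucl. Phys. B527 (1998) 264.

[11] S. Catani and M. Grazzini, hep-ph/9810389.

[12] M. Ritzmann and W.J. Waalewijn, arXiv:1407.3272.

[13] S. Höche and S. Prestel, arXiv:1705.00742.

[14] H. Chen, M. Jaarsma, Y. Li, I. Moult, W.J. Waalewijn and H.X. Zhu, arXiv:2210.10058 and arXiv:2210.10061.

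[15] M. Diehl, J.R. Gaunt, P. Plößl and A. Schäfer, SciPost Phys. 7 (2019) 017, arXiv:1902.08019.

[16] R.K. Ellis, H. Georgi, M. Machacek, H.D. Politzer and G.G. Ross, Nucl. Phys. B152 (1979) 285; J.C. Collins, *Foundations of Perturbative QCD* (Cambridge University Press, 2011), Ch. 12.

[17] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B175 (1980) 27; W. Furmanski and R. Petronzio, Phys. Lett. B97 (1980) 437.

[18] R.K. Ellis, W.J. Stirling and B.R. Webber, *QCD and Collider Physics* (Cambridge University Press, 1996), Ch. 5.
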